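# Random sparse sets of integers are stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Put each integer $n$ into a set $A$ independently with probability $(1+|n|)^{-\alpha}$, where $0<\alpha\le 1$. We prove that $(\mathbb Z,+,A)$ is almost surely stable. It is not superstable if $\alpha$ is irrational, and it is superstable of $U$-rank $\omega\cdot k$ if $\alpha$ is rational with denominator $k$. This gives stable sets of polynomial growth and stable additive bases of density zero. We then determine all $U$-ranks of superstable expansions of $(\mathbb Z,+)$, and prove bounds on the growth of definable sets which the random sets show to be sharp.

## 1. Introduction

All languages are countable, and "definable" allows parameters. A subset of a group is *generic* if finitely many of its translates cover the group. The *growth exponent* of $X\subseteq\mathbb Z$ is
$$\beta(X)=\limsup_{N\to\infty}\frac{\log(1+|X\cap[-N,N]|)}{\log N}.$$

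### Previous results

Goodrick asked for which $A\subseteq \mathbb Z$ the structure $(\mathbb Z,+,A)$ is stable (see [PS, C1]). Two questions have guided work on this problem: how sparse must such a set be, and which $U$-ranks occur?

- Palacín–Sklinos [PS] and Poizat [Po1] found the first proper stable expansions, such as the expansion by the powers of 2. There is no proper expansion of finite $U$-rank [PS].
- Conant [C1, C2], Lambotte–Point [LP] and Conant–Laskowski [CL] treated many lacunary sequences, subsets of finite rank multiplicative groups, and a large class of linear recurrences. These expansions all have $U$-rank $\omega$.
- Conant, d'Elbée, Halevi, Jimenez and Rideau-Kikuchi [CDHJR] coded arbitrary countable stable graphs into sums of factorials. This gave strictly stable expansions and expansions of higher rank.
- Gioiello constructed superstable graphs of every countable $U$-rank [G1] and computed the ranks of the resulting expansions [G2, Theorem 5.4]. They are the infinite countable ordinals of the form $\omega^\gamma$.
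- In the converse direction, a set definable in a stable expansion differs from a periodic set by a non-generic set, which has density zero (see [C3, Theorem 1.1]).

To our knowledge, every published example has growth exponent $0$ up to a periodic set, and no expansion of $(\mathbb Z,+)$ of rank $\omega^\gamma\cdot k$ with $k\ge2$ was known. The usual method [CZ, CL] reduces stability to that of the structure induced on $A$. This gains nothing when $A$ is an additive basis, since the induced structure then interprets the whole expansion.

### New results

We use the two-sided version of the random model of Erdős and Rényi [ER].

**Theorem A.** *Let $0<\alpha\le1$, and let $p_n\in[0,1]$, for $n\in\mathbb Z$, satisfy $p_n=|n|^{-\alpha+o(1)}$ as $|n|\to\infty$. If $\alpha$ is rational, assume also that $\liminf_{|n|\to\infty}|n|^\alpha p_n>0$. Put each $n$ into $A$ independently with probability $p_n$. Then almost surely:*

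1. *$(\mathbb Z,+,A)$ is stable.*
2. *If $\alpha$ is irrational, it is not superstable.*
3. *If $\alpha=s/k$ in lowest terms, it is superstable of $U$-rank $\omega\cdot k$.*
4. *$|A\cap[-N,N]|=N^{1-\alpha+o(1)}$. If $\alpha\le 1-1/h$, every integer is a sum of $h$ elements of $A$.*

For example, $\alpha=1/2$ gives a set of density zero with $A+A=\mathbb Z$ whose theory has $U$-rank $\omega\cdot2$.

**Theorem B.** *The $U$-ranks of superstable expansions of $(\mathbb Z,+)$ are exactly $1$ and the ordinals $\omega^\gamma\cdot k$ with $1\le\gamma<\omega_1$ and $1\le k<\omega$. Each is realized by an expansion by one unary predicate.*

**Theorem C.** *Let $X\subseteq\mathbb Z$ be non-generic and definable in a stable expansion $\mathcal Z$ of $(\mathbb Z,+)$.*

1. *$\beta(X)<1$.*
2. *If $\mathcal Z$ is superstable of $U$-rank $\omega^\gamma\cdot k$, then $\beta(X)\le1-1/k$.*
3. *If $\mathcal Z$ is superstable and $X\subseteq\mathbb N$, then $\beta(X)=0$.*

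Thus the growth exponents of the non-generic sets $A$ with $(\mathbb Z,+,A)$ stable are exactly the numbers in $[0,1)$. The examples for Theorem B attain the bound in C(2) for every rank.

The condition $\alpha>0$ is also sharp. If $p_n\to0$ and $p_n=|n|^{-o(1)}$, then almost surely $A$ has density zero and $\beta(A)=1$, so $(\mathbb Z,+,A)$ is unstable.

### Method

We show that the random set realizes a Hrushovski construction [H1] with predimension
$$\text{(linear dimension modulo }\mathbb Z)-\alpha\cdot(\text{number of nonstandard points of }A).$$
Predimensions of this shape appear in Poizat's coloured fields [Po3] and in [JKP]. The link with probability, and the words "safe" and "rigid", come from the work of Shelah–Spencer [SS] and Baldwin–Shelah [BS] on sparse random graphs.

Here there is a single infinite structure, and a configuration may involve integers of unrelated sizes. Lemma 3.1 handles all these scales at once. Having infinitely many scales also makes the rational exponents tame, whereas for random graphs they are the exponents at which the zero-one law fails.

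## 2. Preliminaries

We use standard stability theory as in [Pi, Po2]. The rank $U(\mathcal Z)$ is the supremum of the $U$-ranks of 1-types. Write $[f]=\{1,\dots,f\}$ and $\|n\|=1+|n|$.

The following is known (compare [PS, CP]). We recall the argument.

**Fact 2.1.** *Let $\mathcal Z$ be a stable expansion of $(\mathbb Z,+)$, with monster model $\mathbb M$.*

1. *Every definable subgroup of $\mathbb M$ has the form $n\mathbb M$. Every nonzero type-definable subgroup contains $\mathbb M^0=\bigcap_{n\ge1}n\mathbb M$. Hence a global 1-type with nonzero stabilizer is generic.*
2. *If $\mathcal Z$ is superstable, then $U(\mathcal Z)=\omega^\gamma\cdot k$ for some $\gamma<\omega_1$ and $1\le k<\omega$. The 1-types of this rank are the generic ones. If $\gamma=0$, then $\mathcal Z$ is interdefinable with $(\mathbb Z,+)$ and $k=1$.*

*Proof.* By the Baldwin–Saxl chain condition, a uniformly definable family contains only finitely many subgroups of $\mathbb Z$. This transfers to $\mathbb M$. Type-definable subgroups are intersections of definable ones, so (1) follows.

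Ranks in a countable superstable theory are countable. By Berline–Lascar [BL], a group of rank $\omega^\gamma\cdot k+\xi$, with $\xi<\omega^\gamma$, has a type-definable subgroup of rank $\omega^\gamma\cdot k$. So $\xi=0$ by (1). The last assertion is [PS, Theorem 1]. ∎

In the situation of (2), for a finite tuple $a$, let $D(a/B)\in\mathbb N$ be the coefficient of $\omega^\gamma$ in $U(a/B)$. The Lascar inequalities give
$$D(ab/B)=D(a/Bb)+D(b/B).$$

For Theorem B we also use the following.

**Fact 2.2** (Gioiello [G1]). *For every countable limit ordinal $\xi$ there is a countable superstable graph of $U$-rank $\xi$ in whose theory every 1-type has rank less than $\xi$.*

## 3. The random colouring

Fix $\alpha$ and $(p_n)$ as in Theorem A. To prove Theorems A and B together, we use two colours. Independently, each integer $n$ is *red* with probability $p_n$, *blue* with probability $r_n\le\min(1-p_n,\|n\|^{-1})$, and uncoloured otherwise. Let $A$ be the red set and $Q$ the blue set. There are two cases.

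- **Plain case.** All $r_n$ are $0$. This is the setting of Theorem A.
- **Enriched case.** We have $\sum r_n=\infty$, and for each $m\geq 1$ all but finitely many $n$ with $r_n>0$ are divisible by $m$. Then $Q$ is almost surely infinite.

For the enriched case, choose disjoint finite sets $B_m$ of large multiples of $m!$ with $\sum_{n\in B_m}\|n\|^{-1}\ge1$. Put $r_n=\|n\|^{-1}$ on their union and $r_n=0$ elsewhere.

Red has *weight* $\alpha$ and blue has weight $1$. We write $\operatorname{wt}$ for total weight, with uncoloured points contributing $0$.

A *system* $K$ is a list $K_1,\dots,K_f$ of nonzero integer linear forms in $w$ variables, with repetitions allowed, together with a colour for each index. For $J\subseteq[f]$, let $\operatorname{rk}J$ be the rank of $\{K_j:j\in J\}$.

- $K$ is *safe* if $\operatorname{wt}J\le\operatorname{rk}J$ for all $J\subseteq[f]$.
- $K$ is *rigid* if this holds for all proper subsets $J$, while $\operatorname{rk}[f]=w<\operatorname{wt}[f]$.

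For rigid $K$ put $\varepsilon_K=\operatorname{wt}[f]-w>0$. Then
$$\operatorname{wt}([f]\setminus J)\ge w-\operatorname{rk}J+\varepsilon_K\qquad\text{for all }J\subsetneq[f].\tag{1}$$

Given an $f$-tuple $b$, call the elements $K_j(z)+b_j$ the *values* of the $w$-tuple $z$. Let $\operatorname{Sol}_K(b)$ be the set of $z$ whose values are pairwise distinct and have the prescribed colours.

The next lemma is a discrete power-counting estimate, in the style of Weinberg's convergence theorem. Its uniformity in $b$ is essential.

**Lemma 3.1.** *For each rigid $K$ there are $C,\eta>0$ such that, for all $b\in\mathbb Z^f$ and $T\ge1$,*
$$\sum_{z\in\mathbb Z^w:\ \max_j\|K_j(z)+b_j\|\ge T}\mathbb P\big(z\in\operatorname{Sol}_K(b)\big)\le CT^{-\eta}.$$

*Proof.* Put $\eta=\varepsilon_K/(2f+w)$ and $t_j=\|K_j(z)+b_j\|$. Let $\alpha_j$ be the weight of the index $j$. By independence, each term is at most a constant times
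$$\prod_j t_j^{-\alpha_j+\eta}\le T^{-\eta}\prod_jt_j^{-(\alpha_j-2\eta)}.$$
At the cost of a factor $f!$, it suffices to sum the last product over those $z$ with $t_1\le\dots\le t_f$.

Let $B$ be the set of $j$ such that $K_j$ is not in the span of $K_1,\dots,K_{j-1}$. For $0\le i<f$ we have $|B\setminus[i]|=w-\operatorname{rk}[i]$, so (1) gives
$$\sum_{j>i}(\alpha_j-2\eta)\ge|B\setminus[i]|+w\eta\ge(1+\eta)|B\setminus[i]|.$$
Since $0\le\log t_1\le\dots\le\log t_f$, summation by parts yields
$$\prod_jt_j^{\alpha_j-2\eta}\ge\prod_{j\in B}t_j^{1+\eta}.$$
The map $z\mapsto(K_j(z)+b_j)_{j\in B}$ is injective. So the sum in question is at most $\big(\sum_{n\in\mathbb Z}\|n\|^{-1-\eta}\big)^w<\infty$. ∎

A *request* in variables $y=(y_1,\dots,y_v)$, with $v\geq 1$, consists of the following data. All forms have integer coefficients.

- Distinct affine forms $\ell_1,\dots,\ell_e$, with $e\ge0$, whose linear parts form a safe system when all are coloured red.
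- Finitely many nonconstant affine forms $\nu$, different from all the $\ell_i$.
- Finitely many pairs $(K,\lambda)$, where $K$ is rigid and $\lambda=(\lambda_1,\dots,\lambda_f)$ is a tuple of affine forms in $y$. For each pair there must be $u\in\mathbb Z^f$ with $\sum u_jK_j=0$ and $\sum u_j\lambda_j$ nonconstant.

A tuple $y$ *fulfils* the request if:

- every $\ell_i(y)$ is nonzero and red;
- every $\nu(y)$ is nonzero and uncoloured;
- for each pair $(K,\lambda)$, every $z\in\operatorname{Sol}_K(\lambda(y))$ has a value among $\ell_1(y),\dots,\ell_e(y)$.

**Proposition 3.2.** *Almost surely the following hold.*

**(P1)** *$\operatorname{Sol}_K(b)$ is finite for every rigid $K$ and every $b\in\mathbb Z^f$.*

**(P2)** *Every request is fulfilled by some tuple of integers.*

*Proof.* There are countably many instances, so we may treat them one at a time. Lemma 3.1 with $T=1$ gives (P1).

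Fix a request, and a vector $u$ for each pair $(K,\lambda)$. Let $\mathcal F$ be the set of nonconstant forms among
$$\ell_i,\qquad \nu,\qquad \ell_i-\ell_{i'},\qquad \nu-\ell_i,\qquad \textstyle\sum u_j\lambda_j.$$
For a sufficiently large fixed integer $L$ and all large $N$, the set
$$Y_N=\{y\in\mathbb Z^v\cap[-N,N]^v: N/L\le|F(y)|\le LN\text{ for all }F\in\mathcal F\}$$
has at least $N^v$ elements. For $y\in Y_N$, the integers $\ell_i(y)$ are distinct and differ from all $\nu(y)$. Let $\Omega_y$ be the event that all $\ell_i(y)$ are red, and put
$$X_N=\frac1{|Y_N|}\sum_{y\in Y_N}\frac{1_{\Omega_y}}{\mathbb P(\Omega_y)}.$$
Then $\mathbb EX_N=1$.

*Second moment.* Let $m_N=\min\{p_n:N/L\le|n|\le LN\}$. For $y,y'\in Y_N$, let $J$ be the set of $i$ with $\ell_i(y')\in\{\ell_1(y),\dots,\ell_e(y)\}$. Then
$$\mathbb P(\Omega_y\cap\Omega_{y'})\le m_N^{-|J|}\,\mathbb P(\Omega_y)\mathbb P(\Omega_{y'}).$$
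Given $y$ and $J$, there are $O(N^{v-\operatorname{rk}J})$ choices of $y'$. Hence
$$\mathbb EX_N^2=O\Big(\sum_{J\subseteq[e]}N^{-\operatorname{rk}J}m_N^{-|J|}\Big)=O(1).$$
For rational $\alpha$, the last step uses $\alpha|J|\le\operatorname{rk}J$ and $m_N^{-1}=O(N^\alpha)$. For irrational $\alpha$, it uses $\alpha|J|<\operatorname{rk}J$ for nonempty $J$, and $m_N^{-1}=N^{\alpha+o(1)}$. By the Paley–Zygmund inequality, $\mathbb P(X_N\ge\frac12)$ is bounded away from $0$.

*Unwanted configurations.* Let $X'_N$ be the part of $X_N$ contributed by those $y$ which do not fulfil the request. Fix $y\in Y_N$ and condition on $\Omega_y$. Each $\nu(y)$ is coloured with probability at most $N^{-\alpha+o(1)}$.

Now consider a pair $(K,\lambda)$. For every $z$,
$$\Big|\sum_j u_j\big(K_j(z)+\lambda_j(y)\big)\Big|=\Big|\sum_j u_j\lambda_j(y)\Big|\ge N/L,$$
so some value of $z$ has size at least a constant times $N$. If the values of $z$ avoid the $\ell_i(y)$, then the event $z\in\operatorname{Sol}_K(\lambda(y))$ is independent of $\Omega_y$. By Lemma 3.1, the conditional probability that such a solution exists is $O(N^{-\eta})$. Therefore $\mathbb EX'_N=O(N^{-\eta})$ for some $\eta>0$.

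*Conclusion.* Let $N$ run through the large powers of $L^3$. The variables $X_N$ depend on disjoint sets of integers, so they are independent. By the second Borel–Cantelli lemma, almost surely $X_N\ge\frac12$ infinitely often. By Markov's inequality and the first Borel–Cantelli lemma, almost surely $X'_N<\frac12$ eventually. When both hold, some $y\in Y_N$ fulfils the request. ∎

**Proof of Theorem A(4).** The strong law of large numbers gives $|A\cap[-N,N]|\sim\sum_{|n|\le N}p_n=N^{1-\alpha+o(1)}$. If $\alpha h\le h-1$, the forms $y_1,\dots,y_{h-1},\,n-\sum y_i$ have safe linear parts, and (P2) applies. ∎

## 4. Description of types

In Sections 4 and 5, fix a colouring with all the almost sure properties above. In the enriched case, let $\mathcal Q=(Q,E)$ be any stable graph with vertex set $Q$. In the plain case $Q=E=\emptyset$, and all conditions on the graph are vacuous. Let $\mathbb M$ be a monster model of the theory of
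$$\mathcal Z=(\mathbb Z,+,1,A,Q,E).$$

Once the linear parts and systems in a request are fixed, the only conditions on its constant terms are inequations. So (P2) is a scheme of first-order sentences. It therefore holds in every $M\preceq\mathbb M$, for requests with constant terms in $M$.

A *space* is an abelian group $V\supseteq\mathbb Z$ such that $V/\mathbb Z$ is a $\mathbb Q$-vector space, with a partial colouring extending that of $\mathbb Z$. Every model is a space. *Subspaces* are preimages of vector subspaces of $V/\mathbb Z$, and $\langle X\rangle$ is the subspace generated by $X$. We write $\dim(X/V)$ for linear dimension modulo $V$. An *embedding* is an injective homomorphism which fixes $\mathbb Z$ and preserves being red, blue or uncoloured. Its image is a subspace.

A subspace $V$ of $W$ is *strong*, written $V\le W$, if
$$\operatorname{wt}R\le\dim(R/V)$$
for every finite set $R$ of coloured points of $W\setminus V$. When $\dim(W/V)$ is finite, put
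$$\delta(W/V)=\dim(W/V)-\operatorname{wt}(W\setminus V).$$
This is additive in towers. If also $V\le W$, then $W\setminus V$ has finitely many coloured points and $\delta(W/V)\ge0$.

**Lemma 4.1.** *Let $V$ be a subspace of $W$.*

1. *Let $K$ be rigid, $b\in V^f$ and $z\in\operatorname{Sol}^W_K(b)\setminus V^w$. The set $R$ of values of $z$ outside $V$ satisfies $\dim(R/V)\le\operatorname{wt}R-\varepsilon_K$.*
2. *If $V\not\le W$, there are such $K,b,z$ with all values of $z$ outside $V$.*

*Hence $V\le W$ if and only if $\operatorname{Sol}_K^W(b)\subseteq V^w$ for all rigid $K$ and all $b\in V^f$.*

*Proof.* (1) Let $J$ index the values lying in $V$. Since $K$ has rank $w$ and $z\notin V^w$, the set $J$ is proper. We have $\dim(R/V)\le\dim(z/V)\le w-\operatorname{rk}J$. Now use inequality (1).

(2) Take a minimal finite set $R\subseteq W\setminus V$ of coloured points with $\operatorname{wt}R>\dim(R/V)$. It generates a free abelian subgroup of $W/V$. Lift a basis of that subgroup to a tuple $z$, and write the points of $R$ as $K_j(z)+b_j$ with $b_j\in V$. By minimality, $K$ is rigid. ∎

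It follows that $\le$ is transitive and that intersections of strong subspaces are strong. So every $X\subseteq\mathbb M$ lies in a least strong subspace $\operatorname{cl}(X)$ of $\mathbb M$. By (P1) and elementarity, $\mathbb Z\le\mathbb M$.

**Lemma 4.2.** *For each rigid $K$ there is $n_K\in\mathbb N$ with $|\operatorname{Sol}^{\mathbb M}_K(b)|\le n_K$ for all $b$. Hence $\operatorname{cl}(X)\subseteq\operatorname{acl}(X)$, and every $M\preceq\mathbb M$ is strong.*

*Proof.* Suppose $\operatorname{Sol}_K^{\mathbb M}(b)$ is infinite. By saturation it is uncountable. Starting from $V_0=\langle b\rangle$, Lemma 4.1(1) then gives a chain of subspaces $V_i$, finite-dimensional over $\mathbb Z$, with $\delta(V_{i+1}/V_i)\le-\varepsilon_K$. Eventually $\delta(V_i/\mathbb Z)<0$, contradicting $\mathbb Z\le\mathbb M$. Compactness gives the uniform bound. ∎

If $V$ is a common subspace of $V'$ and $W$, the *free amalgam* $V'\oplus_VW$ is the pushout of groups, whose coloured points are just those of $V'$ and $W$. Directly from the definition,
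$$V\le W\quad\Longrightarrow\quad V'\le V'\oplus_VW.\tag{2}$$

**Proposition 4.3.** *Suppose $V\le\mathbb M$ and $V\le W$, where $W$ is a small space with no blue points outside $V$. Then $W$ embeds over $V$ onto a strong subspace of $\mathbb M$.*

*Proof.* Choose a small model $M\supseteq V$. By (2), both $M$ and $W$ are strong in $M\oplus_VW$. So we may assume $V=M$.

*Suppose first that $\dim(W/M)$ is finite.* Let $\ell_1,\dots,\ell_e$ be the red points of $W\setminus M$. Consider the partial type in variables $(x_a)_{a\in W}$ which says:

- (i) The map $a\mapsto x_a$ is a homomorphism over $M$, sends nonzero elements to nonzero elements, and preserves being red, blue or uncoloured.
- (ii) Whenever $K$ is rigid, $b\in W^f$, and some integer relation $\sum u_jK_j=0$ has $\sum u_jb_j\notin M$, every $z\in\operatorname{Sol}_K(x_b)$ has a value among the $x_{\ell_i}$.

A finite part of this type mentions finitely many elements of $W$. Together with the $\ell_i$, they lie in a subgroup $M\oplus\mathbb Zy_1\oplus\dots\oplus\mathbb Zy_v$. Writing them as affine forms in $y$ produces a request with constant terms in $M$; safety holds because $M\le W$. Evaluating the forms at a tuple which fulfils the request satisfies the finite part.

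So the type is realized, and we identify $W$ with its image. Suppose $W\not\le\mathbb M$. By Lemma 4.1(2), there are a rigid $K$, a tuple $b\in W^f$, and a solution whose set of values $R$ is disjoint from $W$. By (ii), every integer relation $\sum u_jK_j=0$ has $\sum u_jb_j\in M$. So, modulo $M$, the values satisfy all linear relations satisfied by the $K_j$. Thus $\dim(R/M)\le w<\operatorname{wt}R$, contradicting $M\le\mathbb M$.

*Now let $W$ be arbitrary.* Every subspace $W_0$ with $M\subseteq W_0\subseteq W$ and $\dim(W_0/M)$ finite embeds strongly in $\mathbb M$. In particular $|\operatorname{Sol}_K^W(b)|\le n_K$ for all rigid $K$ and $b\in W^f$. Consider (i) together with all the formulas
$$\operatorname{Sol}_K(x_b)=\{x_z:z\in\operatorname{Sol}_K^W(b)\}.$$
Each finite part is satisfied by a strong embedding of a large enough $W_0$. By Lemma 4.1, a realization of the whole type has strong image. ∎

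**Lemma 4.4.** *Let $V\le\mathbb M$, and let $X$ be a set of blue points outside $V$. Then $\langle V\cup X\rangle=V\oplus\bigoplus_{x\in X}\mathbb Qx$. This space is strong, and its coloured points outside $V$ are exactly the points of $X$.*

*Proof.* Blue points have weight $1$, so $X$ is linearly independent over $V$. Nonstandard blue points are divisible by every positive integer, which gives the direct sum.

If $R$ is a finite set of coloured points outside $V\cup X$, and $X_0\subseteq X$ is finite, then
$$\dim(R/\langle V\cup X_0\rangle)=\dim(R\cup X_0/V)-|X_0|\ge\operatorname{wt}R.$$
Hence $\dim(R/\langle V\cup X\rangle)\ge\operatorname{wt}R$. Both remaining assertions follow. ∎

**Proposition 4.5.** *Let $F:V\to V'$ be an isomorphism between small strong subspaces of $\mathbb M$. If its restriction to the blue points is elementary in the graph $\mathcal Q(\mathbb M)$, then $F$ is elementary in $\mathbb M$.*

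*Proof.* We show that such maps form a back-and-forth system. Given $a\in\mathbb M$, put $W=\operatorname{cl}(Va)$, and let $X$ be the set of blue points of $W\setminus V$. By saturation, extend the graph-elementary map to $X$. By Lemma 4.4, this extends $F$ to an isomorphism from $V_1=\langle V\cup X\rangle$ onto a strong subspace.

Now $V_1\le W$, and $W\setminus V_1$ has no blue points. Proposition 4.3 extends the map to an isomorphism from $W$ onto a strong subspace. The other direction is symmetric. ∎

## 5. Stability and rank

**Lemma 5.1.** *Let $V\le\mathbb M$, let $a$ be a finite tuple, and put $W=\operatorname{cl}(Va)$. Let $\mathcal H$ be the family of subspaces of $\mathbb M$ which contain $Va$ and are finite-dimensional over $V$.*

1. *$W/V$ is countable, and $W\setminus V$ has countably many coloured points.*
2. *If $\alpha$ is rational, then $W\in\mathcal H$ and $W$ minimizes $\delta(H/V)$ over $H\in\mathcal H$. Every minimizer is strong.*

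*Proof.* Let $d=\inf_{H\in\mathcal H}\delta(H/V)\ge0$. By Lemma 4.1(1), if $\delta(H/V)<d+\varepsilon_K$, then $H$ contains all solutions of $K$ with parameters in $H$.

Choose $H_n\in\mathcal H$ with $\delta(H_n/V)\to d$. The subspace
$$\bigcup_m\bigcap_{n\ge m}H_n$$
is then closed under solutions of every rigid system, so it contains $W$. It is a countable union of members of $\mathcal H$. This proves (1).

If $\alpha=s/k$, then $\delta(H/V)\in\frac1k\mathbb N$, so the infimum is attained. By the first paragraph, any minimizer $H$ is strong, and hence contains $W$. Since $\delta(H/W)\ge0$, the space $W$ is also a minimizer. ∎

**Proposition 5.2.** *$\mathcal Z$ is stable.*

*Proof.* Let $M$ be a small model and $a\in\mathbb M$. By Lemma 5.1, the group $\operatorname{cl}(Ma)$ is generated over $M$ by a countable sequence which starts with $a$ and includes all its coloured points outside $M$. By Proposition 4.5, $\operatorname{tp}(a/M)$ is determined by:

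- which integer combinations of the sequence lie in $M$, and their values;
- the colours of its terms;
- the graph type of its blue terms over $Q(M)$.

As $\mathcal Q$ is stable, there are at most $|M|^{\aleph_0}$ possibilities. ∎

This proves Theorem A(1).

### Irrational exponents

**Proof of Theorem A(2).** As $\alpha$ is irrational, for each $i\ge1$ there are positive integers $f_i,w_i$ with
$$0<\varepsilon_i:=\alpha f_i-w_i<\alpha2^{-i}.$$
Then $f_i>w_i>\alpha(f_i-1)$. Let $K^i$ consist of the distinct red forms
$$K^i_j(z)=\sum_{t=1}^{w_i}j^tz_t\qquad(j\in[f_i]).$$
Any $w_i$ of them are linearly independent, so $K^i$ is rigid.

Let $M$ be a small model and $b_1,b_2,\ldots\in M$. Form a space $W$ as the direct sum of $M$ and the $\mathbb Q$-vector space whose basis consists of an element $a$ and disjoint tuples $z^i$ of length $w_i$. Declare the coloured points outside $M$ to be those of the red sets
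$$R_i=\{K^i_1(z^i)+a+b_i,\ K^i_2(z^i),\ \dots,\ K^i_{f_i}(z^i)\}.$$

We check that $M\le W$. For finite $R\subseteq\bigcup R_i$,
$$\dim(R/\langle Ma\rangle)\ge\operatorname{wt}R-\sum_{i:\,R_i\subseteq R}\varepsilon_i.$$
If $R$ contains no $R_i$, this suffices. Otherwise $a\in\langle M\cup R\rangle$, so $\dim(R/M)=\dim(R/\langle Ma\rangle)+1$, and we use $\sum\varepsilon_i<1$.

Embed $W$ strongly in $\mathbb M$ over $M$. Each $z^i$ solves a rigid system over $\langle Ma\rangle$, so $W=\operatorname{cl}(Ma)$. Let $\Gamma(a)$ be the set of $m\in M$ such that, for some $n\geq 1$, the element $nm$ lies in the group generated by $a$ and the red points of $\operatorname{cl}(Ma)\setminus M$. This set is countable, depends only on $\operatorname{tp}(a/M)$, and contains every $b_i$.

Thus every countable subset of $M$ lies in one of at most $|S_1(M)|$ countable sets. Therefore
$$|M|^{\aleph_0}\le|S_1(M)|\cdot2^{\aleph_0}.$$
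Taking $|M|=\beth_\omega$ gives $|S_1(M)|>|M|\geq 2^{\aleph_0}$, so the theory is not superstable. ∎

### Rational exponents

Let $\alpha=s/k$ in lowest terms. In the plain case put $\gamma=1$. In the enriched case, fix $1\le\gamma<\omega_1$ and take $\mathcal Q$ as in Fact 2.2 with $\xi=\omega^\gamma$. By the Lascar inequalities, every finite tuple in the graph has rank $U^{\mathcal Q}<\omega^\gamma$.

**Theorem 5.3.** *$\mathcal Z$ is superstable of $U$-rank $\omega^\gamma\cdot k$.*

*Proof.* **Step 1: an upper bound.** Let $V\subseteq V'$ be strong subspaces of $\mathbb M$, let $a$ be a finite tuple, and put $W=\operatorname{cl}(Va)$. Then
$$\delta(\operatorname{cl}(V'a)/V')\le\delta((W+V')/V')\le\delta(W/(W\cap V'))\le\delta(W/V).\tag{3}$$
The first inequality is Lemma 5.1(2), and equality there implies $W+V'=\operatorname{cl}(V'a)$. In the second, the dimensions agree, and equality means that all coloured points of $W+V'$ lie in $W\cup V'$. The third holds because $V$ is strong.

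For a small model $M$, put $W=\operatorname{cl}(Ma)$ and let $c$ enumerate the blue points of $W\setminus M$. Define the ordinal
$$\rho(a/M)=\omega^\gamma\cdot\big(k\,\delta(W/M)\big)+U^{\mathcal Q}(c/Q(M))+\dim(W/M).$$
It depends only on $\operatorname{tp}(a/M)$. The sum of its last two terms is less than $\omega^\gamma$.

We claim that if $M\preceq M'$, then $\rho(a/M')\le\rho(a/M)$, and equality holds for at most one extension of $\operatorname{tp}(a/M)$ to $M'$.

Apply (3) to $M\subseteq M'$. If one of the inequalities is strict, $\rho$ drops. Otherwise $\operatorname{cl}(M'a)=W+M'$, and its coloured points lie in $W\cup M'$. So neither of the last two terms of $\rho$ increases.

If $\rho$ is unchanged, both terms are unchanged, since the last is finite. Then $W\cap M'=M$, so $\operatorname{cl}(M'a)\cong M'\oplus_MW$. Also, the graph type of $c$ over $Q(M')$ is the unique nonforking extension of its type over $Q(M)$. By Proposition 4.5, this determines $\operatorname{tp}(a/M')$, which proves the claim.

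Now $U(\pi)\ge\xi$ implies $\rho(\pi)\ge\xi$ for every type $\pi$ over a model, by induction on $\xi$. Indeed, if $U(\pi)\ge\xi+1$, then over some larger model $\pi$ has both a forking and a nonforking extension of $U$-rank at least $\xi$. Both have $\rho\ge\xi$, and one has $\rho<\rho(\pi)$. Limit stages are immediate. Hence
$$U(a/M)\le\rho(a/M).\tag{4}$$
For a single element $a$ we have $\delta(W/M)\le1$ by Lemma 5.1(2). So $\mathcal Z$ is superstable, and every 1-type has rank less than $\omega^\gamma\cdot(k+1)$.

**Step 2: $U(\mathcal Z)\ge\omega^\gamma$.** In the plain case, $A$ is infinite and has density zero, so it is not definable in $(\mathbb Z,+)$. Fact 2.1(2) gives $U(\mathcal Z)\geq\omega$.

In the enriched case, Lemma 4.4 and Proposition 4.5 show that the type of a blue point over a model $M$ is determined by its graph type over $Q(M)$. A forking extension of that graph type to $Q(M')$ is not finitely satisfiable in $Q(M)$. It therefore determines a forking extension of the full type to $M'$. By induction, $U(c/M)\ge U^{\mathcal Q}(c/Q(M))$ for blue $c$, which gives the bound.

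By Fact 2.1(2), we now have $U(\mathcal Z)=\omega^\gamma\cdot k'$ with $1\le k'\le k$.

**Step 3: $k$ divides $k'$.** We may assume $k>1$, so $s<k$. For a small strong $V$, consider the elements $x\in\mathbb M^0\setminus V$ such that $V\oplus\mathbb Qx$ is strong. Let $\mathfrak g_V$ be the type over $V$ of such an $x$ when this space has no coloured points outside $V$. Let $\mathfrak r_V$ be its type when $x$ is red and is the only coloured point outside $V$. Both types exist by Proposition 4.3 and are unique by Proposition 4.5.

By (2), these types are compatible as $V$ grows. They define global types $\mathfrak g$ and $\mathfrak r$ which are invariant under all automorphisms, and so do not fork over $\emptyset$. Translation by $\mathbb M^0$ fixes $\mathfrak g$. Hence $\mathfrak g$ is generic and $D(\mathfrak g)=k'$.

Let $x=(x_1,\dots,x_k)$ be a Morley sequence in $\mathfrak r$. Then $W=\mathbb Z\oplus\bigoplus_i\mathbb Qx_i$ is strong, and its only coloured points outside $\mathbb Z$ are the $x_i$. Put
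$$g_m=\sum_{i=1}^ki^mx_i\quad(1\le m\le k-s),\qquad V=\langle g_1,\dots,g_{k-s}\rangle.$$
A nonzero polynomial $\sum_{m=1}^{k-s}c_mT^m$ has at most $k-s-1$ positive roots. So every nontrivial linear combination of the $g_m$ involves at least $s+1$ of the $x_i$. Thus the $g_m$ are linearly independent, and any $s$ of the $x_i$ are linearly independent over $V$. For $R\subseteq\{x_1,\dots,x_k\}$ we get
$$\dim(R/V)=\min(|R|,s)\ge\alpha|R|.$$
Hence $V\le W$ and $\delta(W/V)=s-\alpha k=0$.

There are no coloured points in $V\setminus\mathbb Z$, so every subspace of $V$ is strong. Therefore $g=(g_1,\dots,g_{k-s})$ is a Morley sequence in $\mathfrak g$. By (3) and (4), $U(x/M)<\omega^\gamma$ for every model $M\supseteq V$. Choosing $M$ independent from $x$ over $g$ gives $D(x/g)=0$. Consequently
$$k\,D(\mathfrak r)=D(x)=D(g)=(k-s)k'.$$
As $k$ and $k-s$ are coprime, $k$ divides $k'$. So $k'=k$. ∎

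The plain case is Theorem A(3), so Theorem A is proved.

**Proof of Theorem B.** Fact 2.1(2) shows that no other ranks occur, and the pure group has rank $1$. Given $\gamma$ and $k$, apply Theorem 5.3 in the enriched case with $\alpha=1/k$. This gives an expansion $\mathcal Z$ of rank $\omega^\gamma\cdot k$, in which $A$ is non-generic and $\beta(A)=1-1/k$.

It remains to code $\mathcal Z$ by one set. As in [CDHJR], we code edges by sums. Nonstandard blue points are linearly independent. So, by compactness, there is a finite $F\subseteq Q$ such that $a+b$ determines $\{a,b\}$ for $a,b\in Q\setminus F$. Hence $\mathcal Z$ is interdefinable with the expansion of $(\mathbb Z,+)$ by finitely many sets: $A$, $Q$, the neighbourhoods of the vertices in $F$, and
$$\{a+b:(a,b)\in E,\ a,b\notin F\}.$$
Finally, over $(\mathbb Z,+)$, sets $P_0,\dots,P_{m-1}$ are interdefinable with the single set $\{mx+i:0\le i<m,\ x\in P_i\}$. ∎

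## 6. Growth of definable sets

We now prove Theorem C. Let $\mathcal Z$ be any stable expansion of $(\mathbb Z,+,1)$, and let $X$ be a nonempty, non-generic definable set.

Let $\mathbb M^+$ be a monster model of the theory of $(\mathcal Z,<,\cdot)$, whose reduct $\mathbb M$ is a monster model for $\mathcal Z$. Forking, ranks and genericity always refer to $\mathbb M$. We write $\operatorname{tp}^+$ for types in $\mathbb M^+$.

In $\mathbb M^+$, bounded definable sets have uniformly definable nonstandard cardinalities. For a positive nonstandard $N$, the *coarse dimension* of a nonempty bounded definable set $Y$ is
$$\operatorname{cd}(Y)=\inf\{i/j: i,j\in\mathbb N_{>0},\ |Y|^j\le N^i\}.$$
Unbounded sets have dimension $\infty$. By saturation, choose $N$ so that $I=[-N,N]$ satisfies $\operatorname{cd}(X\cap I)=\beta(X)$. Name $N$ in $\mathbb M^+$.

The dimension of a partial type is the infimum of the dimensions of the formulas it implies, and $\operatorname{cd}(a/B)$ is the dimension of $\operatorname{tp}^+(a/B)$. We use two standard properties [H2, §2].

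- *Additivity:* $\operatorname{cd}(ab/B)=\operatorname{cd}(a/Bb)+\operatorname{cd}(b/B)$.
- *Extension:* a partial type over a small set $B$ extends to a complete type over $B$ of the same dimension.

Let $\mathcal O=\bigcup_{m\in\mathbb N}[-mN,mN]$. This is a subgroup, and $\operatorname{cd}(a/B)\le1$ for every $a\in\mathcal O$.

**Proof of Theorem C(1).** We combine local rank with the counting argument of Szemerédi's cube lemma. Let $\varphi(x,y)$ be the formula $x-y\in X$. By stability, the space of global $\varphi$-types has finite Cantor–Bendixson rank. Translations act on it by homeomorphisms.

Let $Y$ be a nonempty intersection of one or more, but finitely many, translates of $X$. Let $R(Y)$ be the largest rank of a $\varphi$-type containing $Y$, and let $\pi_1,\dots,\pi_m$ be the finitely many such types of that rank.

Each $\pi_i$ has trivial stabilizer. Otherwise its stabilizer, which is definable, is $n\mathbb M$ for some $n\ge1$. Extend $\pi_i$ to a complete global type. This type lies in a coset $C$ of $n\mathbb M$, and contains $Y+t$ for all $t\in n\mathbb M$. But $Y$ is non-generic, so $C\setminus Y$ is generic, and finitely many of its translates by elements of $n\mathbb M$ cover $C$. This is a contradiction.

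If $R(Y\cap(Y+t))=R(Y)$, then $\pi_i=\pi_j+t$ for some $i,j$. So there are at most $m^2$ such shifts $t$. Among the other shifts with $|t|\le2N$, let $t_0$ maximize $|Y\cap(Y+t)\cap I|$. Counting pairs by their difference gives
$$|Y\cap I|^2\le m^2|Y\cap I|+(4N+1)\,|Y\cap(Y+t_0)\cap I|.$$
The set $Y\cap(Y+t_0)$ is empty or has smaller rank than $Y$. By induction on $R(Y)$, we obtain
$$\operatorname{cd}(Y\cap I)\le1-2^{-R(Y)}$$
whenever $Y\cap I\neq\emptyset$. Taking $Y=X$ gives $\beta(X)<1$. ∎

From now on, assume $\mathcal Z$ is superstable of rank $\omega^\gamma\cdot k$.

**Lemma 6.1.** *Suppose $a\in\mathcal O$, $B$ is small, and $\operatorname{cd}(a/B)>t\ge0$. There are a small model $M\supseteq B$ and a Morley sequence $a_1,a_2,\dots$ over $M$, consisting of realizations of $\operatorname{tp}^+(a/B)$, such that $\operatorname{cd}(a_1\dots a_k/M)>kt$ and $a_1+\dots+a_k$ is generic over $M$. In particular, $D(a/B)\ge1$.*

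*Proof.* Among all pairs $(a',B')$ with $B'\supseteq B$ small, $a'\models\operatorname{tp}^+(a/B)$ and $\operatorname{cd}(a'/B')>t$, choose one minimizing $U(a'/B')$. By extension, we may take $B'$ to be a model $M$. Put $\tau=\operatorname{cd}(a'/M)>t$.

Choose $a_i\models\operatorname{tp}^+(a'/M)$ with $\operatorname{cd}(a_i/Ma_1\dots a_{i-1})=\tau$. Then $\operatorname{cd}(a_1\dots a_n/M)=n\tau$. By minimality, for every tuple $b$,
$$\operatorname{cd}(a_i/Mb)>t\quad\Longrightarrow\quad a_i\text{ is independent from }b\text{ over }M.\tag{5}$$
In particular $(a_i)$ is a Morley sequence over $M$.

Let $\sigma_n=a_1+\dots+a_n\in\mathcal O$. Additivity gives
$$n\tau\le1+\sum_{i\le n}\operatorname{cd}(a_i/M\sigma_n).$$
Fix $n>1/(\tau-t)$. By (5), some $a_i$ with $i\le n$ is independent from $\sigma_n$ over $M$. It is also independent from $\sigma_n-a_i$.

Let $\pi$ and $\pi'$ be the global nonforking extensions of $\operatorname{tp}(\sigma_n/M)$ and $\operatorname{tp}(\sigma_n-a_i/M)$. By stationarity, $\pi=\pi'+a_i$. By $M$-invariance, $\pi=\pi'+a_j$ for every $j$. So the nonzero element $a_1-a_2$ stabilizes $\pi$, and $\pi$ is generic by Fact 2.1(1).

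It remains to replace $n$ by $k$. Put $d_m=D(\sigma_m/M)$ and $d_0=0$. Computing $D(a_1,\sigma_m/M)$ in two ways gives
$$d_m-d_{m-1}=D(a_1/M)-D(a_1/M\sigma_m).$$
These differences are nonnegative integers. They are nonincreasing in $m$, because
$$D(a_1/M\sigma_{m+1})\ge D(a_1/M\sigma_ma_{m+1})=D(a_1/M\sigma_m).$$
The sequence $(d_m)$ reaches its largest possible value $k$, so it increases by at least $1$ at each step until it does. Hence $d_k=k$, and $\sigma_k$ is generic. Finally, $k=d_k\le k\,D(a/B)$. ∎

**Proof of Theorem C(3).** If $\beta(X)>0$, choose $a\in X\cap I$ with $\operatorname{cd}(a)>0$. By Lemma 6.1, the $k$-fold sumset of $X$ is generic. No subset of $\mathbb N$ is generic in $\mathbb Z$, so $X\not\subseteq\mathbb N$. ∎

**Proof of Theorem C(2).** We maximize a ratio of dimensions, as in Hrushovski and Wagner's proof of the Larsen–Pink inequality [HW]. Let $\theta\ge0$ be the least real number such that
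$$\operatorname{cd}(a/B)\le\theta\,D(a/B)$$
for all $a\in\mathcal O$ and all small $B$. It exists, and is at most $1$, by the last assertion of Lemma 6.1. By additivity, the same inequality holds for finite tuples from $\mathcal O$.

We show that $\theta\le1/k$. We may assume $\theta>0$. Given $0<\theta'<\theta$, choose $a\in\mathcal O$ and $B$ with $\operatorname{cd}(a/B)>\theta'j$, where $j=D(a/B)\le k$. Apply Lemma 6.1 with $t=\theta'j$, and put $\bar a=(a_1,\dots,a_k)$ and $\sigma=a_1+\dots+a_k$. Since $\sigma$ is generic over $M$, we have $D(\bar a/M\sigma)\le kj-k$. Therefore
$$k\theta'j<\operatorname{cd}(\bar a/M)=\operatorname{cd}(\sigma/M)+\operatorname{cd}(\bar a/M\sigma)\le1+\theta(kj-k).$$
So $\theta k<1+k^2(\theta-\theta')$. Letting $\theta'\to\theta$ gives $\theta\le1/k$.

Now choose $a\in X\cap I$ with $\operatorname{cd}(a)=\beta(X)$. As $X$ is non-generic, $D(a)\le k-1$. Hence $\beta(X)\le(k-1)/k$. ∎

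Superstability entered Lemma 6.1 through the choice of a type of minimal rank. We do not know whether Theorem C(3) holds for all stable expansions.
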